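\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{setup}[theorem]{Setup}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\Hc}{\mathcal H}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\Pv}{\mathsf P}
\newcommand{\Dv}{\mathsf D}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inte}{\operatorname{int}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

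\title{Superreplication in a Fixed-Income Market\\ with Many Maturities and Measurable Payoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Acciaio, Beiglb\"ock and Pammer proved a robust superreplication theorem for a bond market with three maturities and upper semicontinuous payoffs fixed at the first of them. We prove pathwise duality, with an optimal Borel hedge, for any number of maturities and all nonnegative Borel payoffs depending on the whole evolution of the yield curve. The quoted caplet smiles form a graph on the tenor dates. If this graph is a forest, as it is for consecutive caplets, the smiles can be arbitrary. If it has a cycle, there is a duality gap for some lognormal smiles. For a general graph and smiles with positive densities, duality with attainment holds exactly when calibration survives small bounded perturbations of the smiles.

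\medskip
\noindent\emph{keywords:} fixed-income markets, pathwise superhedging, dual attainment, martingale transport, weak transport
\end{abstract}

\section{Introduction}

Model-independent finance, in the tradition of \cite{Ho98}, compares two upper bounds for the price of a derivative. One is the highest price in a model that fits the quoted options. The other is the cost of the cheapest portfolio of options and dynamically traded assets that dominates the payoff along every path. With deterministic discounting this is the duality of martingale optimal transport. The two bounds agree for upper semicontinuous payoffs \cite{BHP13}, but can differ for indicators of open sets \cite{BNT17}.

In a bond market the discount factors are themselves the underlying assets, and smiles of different expiries prescribe distributions under different forward measures. Acciaio, Beiglb\"ock and Pammer \cite[Theorem~1.3]{ABP21} obtained a superreplication theorem for such a market by reducing it to weak optimal transport. They consider three maturities, two smiles, and upper semicontinuous payoffs with a polynomial upper bound that depend on the bond prices at the first maturity.

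Here we treat a whole tenor structure and measurable, path-dependent payoffs. We also determine which collections of quoted smiles admit such a theorem.

\subsection{Robust pricing setting}

Fix dates $0=T_0<T_1<\dots<T_n$, put $N=n-1$, and let $p(T_t,T_j)>0$ be the price at $T_t$ of the zero coupon bond maturing at $T_j$.

\begin{setup}\label{setup}
The bonds with maturities $T_1,\dots,T_n$ are traded at the dates $T_0,\dots,T_N$ until they mature. We are given a nonempty set $G$ of pairs $e=(i,j)$, $1\le i<j\le n$, regarded as an undirected graph on $\{1,\dots,n\}$. For each $(i,j)\in G$, options of all strikes with expiry $T_i$ on the $T_j$-bond are traded at time zero.
\end{setup}

\begin{example}
A caplet with reset date $T_i$ and settlement date $T_j$ is a multiple of a put with expiry $T_i$ on the $T_j$-bond. A market in six month caplets therefore corresponds to the path $G=\{(1,2),\dots,(n-1,n)\}$, and \cite{ABP21} is the case $n=3$. If twelve month caplets are quoted as well, then $G$ contains triangles. Our payoffs will include swaptions of all expiries on the grid, ratchet and barrier caps, and target redemption notes.
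\end{example}

We use the $T_n$-bond as num\'eraire and reinvest matured bonds in it. The discounted prices are
\[
S_t^j=\frac{p(T_{t\wedge j},T_j)}{p(T_{t\wedge j},T_n)},\qquad t=0,\dots,N,\quad j=1,\dots,n.
\]
The vector $S_0$ is given. The path space $\Omega$ consists of all sequences $S_1,\dots,S_N$ in $(0,\infty)^n$ with $S^n_t=1$ and $S_t^j=S_j^j$ for $t\ge j$. Thus the coordinates $t+1,\dots,N$ are free to move between $t$ and $t+1$. We write $\M$ for the set of laws on $\Omega$ under which $(S_t)_{t=0}^N$ is a martingale.

The letters $i<j$ always denote the ends of the edge $e$. Put
\[
F_t^e=S_t^j/S_t^i\quad(t\le i),\qquad R^e=F_i^e=p(T_i,T_j).
\]
The option prices determine the law $\mu_e$ of $R^e$ under the $T_i$-forward measure. Accordingly, a \emph{family of smiles} $\bmu=(\mu_e)_{e\in G}$ consists of probabilities $\mu_e$ on $(0,\infty)$ with mean $F_0^e$. The set $\Q(\bmu)$ of \emph{calibrated models} consists of all $Q\in\M$ with
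\begin{equation}\label{eq:calib}
\E^Q[S_i^i\,f(R^e)]=S_0^i\,\mu_e(f)\qquad\text{for all $e\in G$ and Borel $f\ge0$.}
\end{equation}

A \emph{strategy} consists of $x\in\R$, Borel $\mu_e$-integrable functions $f_e\colon(0,\infty)\to(-\infty,\infty]$, and Borel functions $\Delta_t=\Delta_t(S_0,\dots,S_t)\in\R^n$. Its value and its cost are
\begin{equation}\label{eq:value}
W=x+\sum_{e\in G}S_i^i f_e(R^e)+\sum_{t=0}^{N-1}\Delta_t\cdot(S_{t+1}-S_t)
\qquad\text{and}\qquad x+\sum_{e\in G}S_0^i\,\mu_e(f_e).
\end{equation}
As in transport duality for measurable costs, the static positions need not be continuous and may equal $+\infty$ on null sets.

Let $I_e$ be the smallest interval of full $\mu_e$-measure; it contains an endpoint only if that point is an atom. Let $\Omega_\bmu$ be the set of paths along which each $(F_t^e)_{t\le i}$ stays in $I_e$ and remains constant once it reaches an endpoint. All calibrated models live on $\Omega_\bmu$. If every $I_e$ equals $(0,\infty)$, then $\Omega_\bmu=\Omega$.

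\subsection{Robust superreplication theorems}

For a Borel payoff $\Phi\colon\Omega\to[0,\infty]$, expressed in discounted terms, set
\[
\Pv(\Phi)=\sup_{Q\in\Q(\bmu)}\E^Q[\Phi],\qquad
\Dv(\Phi)=\inf\{\text{cost of a strategy with $W\ge\Phi$ everywhere on $\Omega_\bmu$}\}.
\]
We say that \emph{complete duality} holds if $\Pv(\Phi)=\Dv(\Phi)$ for every such $\Phi$, and the infimum is attained whenever it is finite.

\begin{theorem}\label{thm:forest}
Let $G$ be a forest. For every family of smiles, $\Q(\bmu)$ is nonempty and complete duality holds.
\end{theorem}

\begin{remark}
By adding and subtracting a strategy, the conclusion extends to payoffs $\Phi\ge-W$, where $W\ge0$ is the value of a strategy with real-valued $f_e$. Section~\ref{ss:examples} shows that some lower bound is needed, and that $\Omega_\bmu$ cannot in general be replaced by $\Omega$.
\end{remark}

When $G$ has cycles, the smiles constrain each other. Call $\bmu$ \emph{stable} if there is $\epsilon>0$ such that $\Q(\bmu')\ne\emptyset$ for every family of smiles $\bmu'$, with the same $S_0$, satisfying
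\[
(1-\epsilon)\mu_e\le\mu'_e\le(1+\epsilon)\mu_e\qquad\text{for all }e\in G.
\]

\begin{theorem}\label{thm:stable}
Let $G$ be arbitrary. Assume that $\Q(\bmu)\neq\emptyset$ and that each $\mu_e$ is equivalent to Lebesgue measure on $(0,\infty)$. Then complete duality holds if and only if $\bmu$ is stable.
\end{theorem}

Both cases occur for flat Black volatilities. Given distinct vectors $\sigma_1,\dots,\sigma_n$ in a Euclidean space, let $\mu_e^\sigma$ be the lognormal law with mean $F_0^e$ whose logarithm has variance $|\sigma_j-\sigma_i|^2$.

\begin{theorem}\label{thm:black}
The set $\Q(\bmu^\sigma)$ is always nonempty.
\begin{enumerate}[label=(\alph*)]
\item If $\sigma_1,\dots,\sigma_n$ are affinely independent, then $\bmu^\sigma$ is stable for every $G$.
\item If $G$ has a cycle, there are distinct $\sigma_1,\dots,\sigma_n\in\R$ and an open set $O\subseteq\Omega$ with $\Pv(1_O)=0$ and $\Dv(1_O)=1$.
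\end{enumerate}
In particular, complete duality holds for all families of smiles that admit a calibrated model if and only if $G$ is a forest.
\end{theorem}

We briefly compare with earlier work. In two periods, Beiglb\"ock, Pammer, Riess and Schrott \cite{BPRS25} proved weak transport duality for Borel costs that are semicontinuous in the measure argument, and dual attainment under further boundedness and continuity conditions. Their results include non-convex costs such as those of \cite{ABP21}. For measurable payoffs, the model result is Kellerer's duality for classical transport \cite{Ke84}. Martingale transport on the line has a quasi-sure version \cite{BNT17,NST20}, and pathwise duality with finitely many options is studied in \cite{BFM17}. The result closest to Theorem~\ref{thm:forest} is due to Bartl and Kupper \cite[Section~5]{BK19}. Assuming that medial limits exist, they prove pathwise duality with attainment for Borel payoffs on one asset, with options of a single expiry and a smile of full range. Interiority conditions are a standard sufficient criterion for dual attainment; see \cite{CMS25} for weak transport with moment constraints. Theorem~\ref{thm:stable} gives one that is also necessary. Finally, trees on the tenor dates appear in \cite{GLHS07}, where they describe the admissible sets of rates in a market model.

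\subsection{The weak transport case}

For the payoffs of \cite{ABP21}, the lower bound can be removed as well. Let $\mu,\nu$ be probabilities on $\R_+$ with finite means. For $\hat\Phi\colon\R_+^2\to\R$, the primal problem of that paper is
\[
\hat\Pv(\hat\Phi)=\sup\big\{\E[\hat\Phi(X,Y_1)]:\ X\sim\mu,\ Y_2\sim\nu,\ \E[Y_2\,|\,X,Y_1]=Y_1\big\}.
\]
An expectation is read as $+\infty$ if the positive part is not integrable.

\begin{theorem}\label{thm:three}
For every Borel function $\hat\Phi\colon\R_+^2\to\R$,
\begin{align}
\hat\Pv(\hat\Phi)
&=\inf\{\mu(\phi)+\nu(\psi):\ \hat\Phi(x,y_1)\le\phi(x)+\psi(y_2)+\Delta(x,y_1)(y_2-y_1)\text{ on }\R_+^3\}\label{eq:D1}\\
&=\inf\{\mu(\phi)+\nu(\psi):\ \hat\Phi(x,y)\le\phi(x)+\psi(y)\text{ on }\R_+^2,\ \psi\text{ convex}\}.\label{eq:D2}
\end{align}
Here $\phi,\psi$ are integrable Borel functions with values in $(-\infty,\infty]$, and $\Delta$ is any real function.
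\end{theorem}

Thus the semicontinuity and growth assumptions of \cite[Theorem~1.3]{ABP21} can both be dropped once these hedges are admitted. For classical transport with finite Borel costs, compare \cite{BS11}.

\subsection{Organisation of the paper}

Section~\ref{s:pricing} discusses changes of num\'eraire and gives two examples showing the limits of Theorem~\ref{thm:forest}. Section~\ref{s:duality} develops the duality theory and derives the four theorems from it.

\section{Robust pricing problem}\label{s:pricing}

\subsection{On discounting}\label{ss:disc}

Calibrated models can be built in any num\'eraire.

\begin{lemma}\label{lem:num}
Let $(Z_t)_{t=0}^N$ be a martingale in $(0,\infty)^n$ on some filtered probability space, with $Z_0=S_0$ and $\E[Z_i^if(Z_i^j/Z_i^i)]=S_0^i\mu_e(f)$ for all $e\in G$ and Borel $f\ge0$. Then $\Q(\bmu)\ne\emptyset$.
\end{lemma}

\begin{proof}
Under the probability with density $Z_N^n$, the process $Z/Z^n$ is a martingale. Stop its $j$-th coordinate at time $j$. The law of the resulting process lies in $\M$ and satisfies \eqref{eq:calib}.
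\end{proof}

To recover the setting of \cite{ABP21}, take $n=3$ and $G=\{(1,2),(2,3)\}$, and put $X=S_1^1/S_1^2$ and $Y_t=1/S_t^2$. Pass from $Q$ to the $T_2$-forward measure $(S_2^2/S_0^2)\,Q$. Calibrated models then become the laws with $X\sim\mu$, $Y_2\sim\nu$ and $\E[Y_2|X,Y_1]=Y_1$, where
\[
\mu(\phi)=\frac{S_0^1}{S_0^2}\int y\,\phi(1/y)\,\mu_{(1,2)}(dy),\qquad \nu=\mu_{(2,3)}.
\]
Every pair $\mu,\nu$ on $(0,\infty)$ with finite means arises in this way. After absorbing $x$ and $\Delta_0$ into the static positions, \eqref{eq:value} takes the form $W=S_1^2\phi(X)+S_2^2\psi(Y_2)+\Delta_1^2(S_2^2-S_1^2)$. Hence
\begin{equation}\label{eq:dict}
W/S_2^2=\phi(X)+\psi(Y_2)+\Delta(X,Y_1)(Y_2-Y_1),
\end{equation}
with $\Delta=(\phi(X)-\Delta_1^2)/Y_1$ wherever $\phi(X)<\infty$. The cost is $S_0^2(\mu(\phi)+\nu(\psi))$. A payoff $\hat\Phi$ in units of the $T_2$-bond corresponds to $\Phi=S_2^2\hat\Phi$.

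\subsection{Two examples}\label{ss:examples}

\begin{example}[A lower bound is needed]
In the market just described, let $\mu=\nu=\sum_{k\ge1}2^{-k}\delta_k$. For $k\ge3$ put $\epsilon_k=2^{1-k}$ and $m_k=1+(k-1)\epsilon_k$; the $m_k$ are distinct. The payoff
\[
\hat\Phi=\sum_{k\ge3}1_{\{X=1,\,Y_1=m_k\}}\Big(1-\frac{|Y_2-1|}{m_k-1}1_{\{Y_2\ne k\}}\Big)-\sum_{k\ge3}\frac1{\epsilon_k}1_{\{X=k\ne Y_2\}}
\]
is real-valued and at most $1$. In a calibrated model, the martingale property shows that the $k$-th term of the first sum has expectation
\[
\PP(X=1,Y_1=m_k,Y_2=k)/\epsilon_k\le\PP(Y_2=k\ne X)/\epsilon_k=\PP(X=k\ne Y_2)/\epsilon_k.
\]
So the primal value is $0$, attained by $X=Y_1=Y_2$.

Suppose that \eqref{eq:dict} dominates $\hat\Phi$. Averaging over the paths $(1,m_k,1)$ and $(1,m_k,k)$ gives $\phi(1)+(1-\epsilon_k)\psi(1)+\epsilon_k\psi(k)\ge1$. Since $\psi$ is integrable, $\epsilon_k\psi(k)\to0$, and so $\phi(1)+\psi(1)\ge1$. The paths $(k,k,k)$ give $\phi(k)+\psi(k)\ge0$. Therefore $\mu(\phi)+\nu(\psi)\ge1/2$.
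\end{example}

\begin{example}[Absorption is needed]
Let $n=4$, $G=\{(3,4)\}$, $U=S^3$, $U_0=2$ and $\mu_{(3,4)}=\frac14\delta_1+\frac34\delta_{1/3}$. In calibrated models $U_3$ is uniform on $\{1,3\}$, so $\Phi=1_{\{U_1=1<U_2\}}$ has $\Pv(\Phi)=0$. Suppose $W\ge\Phi$ on all of $\Omega$. Keep $S^1,S^2$ at their initial values and let $w(v)$ be the value of $W$ when $U_1=U_2=U_3=v$. Average over the paths $U_1=1$, $U_2=1+2\delta$, $U_3\in\{1,3\}$ with weights $1-\delta$ and $\delta$, and let $\delta\downarrow0$. This gives $w(1)\ge1$, so the cost $(w(1)+w(3))/2$ is at least $1/2$. Related boundary effects are noted in \cite{BK19,BFM17}.
\end{example}

\section{The duality problem}\label{s:duality}

The optimal hedge is constructed in three stages. The Hahn--Banach theorem gives a multiplier in the dual of $L^\infty$, whose integrable part is the static position. A theorem of Kellerer transfers the multiplier inequality to finitely supported models. Backward induction then gives the dynamic position.

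Each stage has precedents. Finitely additive multipliers are used for transport problems in \cite{BLS12}. The use of Kellerer's theorem on finite configurations comes from the monotonicity principles of \cite{BGMS09,BJ16,BG19}. The backward induction follows \cite{BN15,BFM17}.

\subsection{Notation and setting}

We write $Q(\Phi)=\int\Phi\,dQ$. Static positions $a=(x,f)$ belong to $\A=\R\times\prod_eL^1(\mu_e)$, normed by $|x|+\sum_eS_0^i\mu_e(|f_e|)$. Its dual is $\A^*=\R\times\prod_eL^\infty(\mu_e)$, with the maximum norm and the pairing
\[
\langle(x,f),(c,g)\rangle=xc+\sum_eS_0^i\,\mu_e(f_eg_e).
\]
Put $u=(1,1,\dots,1)\in\A^*$, so that the cost of $a$ is $\langle a,u\rangle$.

Let $\M_b$ be the convex cone of nonnegative multiples $Q$ of elements of $\M$ for which there are $g_e\in L^\infty(\mu_e)$ with
\[
Q\big(S_i^if(R^e)\big)=S_0^i\,\mu_e(fg_e)\qquad\text{for all $e\in G$ and Borel }f\ge0.
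\]
For such $Q$ put $L(Q)=(Q(\Omega),g)$. The map $L$ is additive and positively homogeneous, and $L(Q)=u$ means $Q\in\Q(\bmu)$. The convex cone $\K=L(\M_b)$ lies in the weak$^*$ closed subspace
\[
\Hc=\{(c,g)\in\A^*:\ \mu_e(g_e)=c,\ \mu_e(\id\cdot g_e)=cF_0^e\text{ for all }e\}.
\]
By scaling, $\bmu$ is stable if and only if $u$ is a norm-interior point of $\K$ in $\Hc$.

\begin{lemma}\label{lem:weak}
Every $Q\in\M_b$ is concentrated on $\Omega_\bmu$. If a strategy with static part $a$ has $W\ge0$ on $\Omega_\bmu$, then $Q(W)=\langle a,L(Q)\rangle$. In particular $\Pv\le\Dv$.
\end{lemma}

\begin{proof}
We may assume that $Q$ has mass one. Under the equivalent probability $(S_i^i/S_0^i)Q$, the process $(F_t^e)_{t\le i}$ is a martingale with terminal value in $I_e$. This proves the first claim. The static part of $W$ is $Q$-integrable, with integral $\langle a,L(Q)\rangle$. The dynamic part is therefore a martingale transform whose terminal value has integrable negative part. Such a transform is a martingale \cite[Theorems~1 and~2]{JS98}.
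\end{proof}

Besides Lusin's separation theorem and the Jankov--von Neumann selection theorem \cite{Kec95}, we use the following facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:K} Let $B$ be an analytic subset of a finite product of Polish probability spaces $(E_l,m_l)$. Either some coupling of the $m_l$ gives $B$ positive mass, or there are Borel $m_l$-null sets $N_l$ such that every point of $B$ has its $l$-th coordinate in $N_l$ for some $l$. This is a consequence of Kellerer's duality for Suslin functions \cite{Ke84}; see also \cite{BGMS09,BG19}.
\item\label{F:YH} Let $m$ be a probability and $\ell$ a bounded linear functional on $L^\infty(m)$. There are $f\in L^1(m)$ and increasing sets $A_k$ with $m(A_k)\to1$ such that $\ell(g)=m(fg)$ whenever $g$ vanishes outside some $A_k$. This is the Yosida--Hewitt decomposition \cite{YH52}.
\item\label{F:W} A probability on $(0,\infty)^d$ with finite mean is a mixture of probabilities that have the same mean and are carried by at most $d+1$ points \cite{Wi88}.
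\end{enumerate}

\subsection{Two constructions of models}

\begin{lemma}\label{lem:glue}
Consider a forest on a set $J\subseteq\{1,\dots,n\}$ with $n\in J$. Let $b\in(0,\infty)^J$ with $b^n=1$, and for each edge $e$ let $\rho_e$ be a probability on $(0,\infty)$ with mean $b^j/b^i$. There is a probability $\lambda$ on $\{s\in(0,\infty)^J:s^n=1\}$ with mean $b$ such that
\[
\int s^if(s^j/s^i)\,\lambda(ds)=b^i\rho_e(f)
\]
for all edges $e$ and Borel $f\ge0$. If all $\rho_e$ are finitely supported, so is $\lambda$.
\end{lemma}

\begin{proof}
Choose a root $r$ in each component and put $Z^r=b^r$. Moving away from the roots, use an independent variable $U_e$ for each edge. If $i$ is the parent, let $U_e\sim\rho_e$ and $Z^j=Z^iU_e$. If $j$ is the parent, let $U_e\sim(b^i/b^j)\,y\,\rho_e(dy)$ and $Z^i=Z^j/U_e$. By induction $\E[Z]=b$, and in both cases $\E[Z^if(Z^j/Z^i)]=b^i\rho_e(f)$. Let $\lambda$ be the law of $Z/Z^n$ under the probability with density $Z^n$.
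\end{proof}

We call $S_1=\dots=S_N=s$ the \emph{constant path} $s$. If $G$ is a forest, the lemma with $b=S_0$ gives a calibrated model on constant paths for any smiles. Hence
\begin{equation}\label{eq:foreststable}
\text{on a forest, every family of smiles is stable.}
\end{equation}

\begin{lemma}\label{lem:mix}
Every $Q\in\M$ can be written as $Q=\int_{[0,1]^N}Q_z\,dz$, where $(Q_z)$ is a Borel family of finitely supported elements of $\M$.
\end{lemma}

\begin{proof}
For $\gamma=(S_0,\dots,S_t)$, apply \ref{F:W} to the conditional law of the free coordinates of $S_{t+1}$ given $\gamma$. By measurable selection, the mixing measure can be chosen Borel in $\gamma$ outside a null set. Realise it as the law of $\kappa_t(\gamma,z_t)$, where $z_t$ is uniform on $[0,1]$ and $\kappa_t$ is jointly Borel. On the exceptional sets take $\kappa_t=\delta_{S_t}$, so that every $\kappa_t(\gamma,z_t)$ is finitely supported with mean $S_t$. Let $Q_z$ have the transition kernels $\kappa_t(\cdot,z_t)$, $t=0,\dots,N-1$. Fubini's theorem gives the claim.
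\end{proof}

\subsection{From multipliers to pathwise hedges}

The following version of the Hahn--Banach theorem yields Borel strategies.

\begin{lemma}\label{lem:HB}
Let $\Gamma$ be a standard Borel space and $C\subseteq\Gamma\times\R^d\times\R$ analytic. Suppose that each section $C_\gamma$ is a convex cone containing $0$, that its projection to $\R^d$ is a linear space, and that $(0,r)\in C_\gamma$ implies $r\le0$. Then there is a Borel map $\Delta\colon\Gamma\to\R^d$ with $r\le\Delta(\gamma)\cdot h$ for all $(h,r)\in C_\gamma$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $\mathbf e$ be the first unit vector, and put
\[
\alpha(\gamma)=\sup\{r:(\mathbf e,r)\in C_\gamma\},\qquad
\beta(\gamma)=\inf\{-r:(-\mathbf e,r)\in C_\gamma\}.
\]
At each $\gamma$, either $\alpha=-\infty$ and $\beta=\infty$, or both are finite and $\alpha\le\beta$. For rational $c$, the sets $\{\alpha>c\}$ and $\{\beta<c\}$ are analytic and disjoint. Choose a Borel set $B_c$ that contains the first and misses the second. Then $\delta(\gamma)=\sup\{c:\gamma\in B_c\}$ is Borel and $\alpha\le\delta\le\beta$. This remains true after resetting $\delta$ to $0$ where it is infinite.

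Now $r\le\delta(\gamma)h_1$ whenever $(h_1\mathbf e,r)\in C_\gamma$. Hence the cones
\[
\{(h_2,\dots,h_d,\ r-\delta(\gamma)h_1):(h,r)\in C_\gamma\}
\]
satisfy the assumptions in dimension $d-1$. If $\Delta'$ is the map obtained for them, take $\Delta=(\delta,\Delta')$.
\end{proof}

\begin{proposition}\label{prop:path}
Assume that $G$ is a forest, or that all $\mu_e$ are equivalent to Lebesgue measure. Let $\Phi\colon\Omega\to[0,\infty]$ be Borel and $a=(x,f)\in\A$. Let $A_{e,k}$ be Borel sets, increasing in $k$, with $\mu_e(A_{e,k})\to1$. Suppose that, for every $k$,
\begin{equation}\label{eq:mult}
Q(\Phi)\le\langle a,L(Q)\rangle\quad\text{for all $Q\in\M_b$ concentrated on }\textstyle\bigcap_e\{R^e\in A_{e,k}\}.
\end{equation}
Then some strategy whose static part is a version of $a$ satisfies $W\ge\Phi$ on $\Omega_\bmu$.
\end{proposition}

\begin{proof}
Take real-valued Borel versions of the $f_e$, and put $\Psi=\Phi-x-\sum_eS_i^if_e(R^e)$.

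\emph{Step 1. There are Borel sets $A_e\subseteq I_e$ of full measure such that $Q(\Psi)\le0$ for all finitely supported $Q\in\M$ concentrated on $\bigcap_e\{R^e\in A_e\}$.}

Let $B_k$ be the set of tuples $(w_l,\omega_l)_{l\le k}\in((0,1]\times\Omega)^k$ such that
\[
Q=\sum_lw_l\delta_{\omega_l}\in\M,\qquad R^e(\omega_l)\in A_{e,k}\text{ for all }e,l,\qquad Q(\Psi)>0.
\]
This set is Borel, so its image under $(w_l,\omega_l)_l\mapsto(R^e(\omega_l))_{e,l}$ is analytic. We apply \ref{F:K} to the image, with the measure $\mu_e$ in the coordinate $(e,l)$.

Suppose that a coupling charges it. Measurable selection then gives a finite measure $\eta\ne0$ on $B_k$ under which each $R^e(\omega_l)$ has distribution at most $\mu_e$. The mixture $\bar Q=\int\sum_lw_l\delta_{\omega_l}\,d\eta$ is a multiple of a martingale law. Since $w_lS_i^i(\omega_l)\le S_0^i$, it belongs to $\M_b$, with densities $g_e\le k$. Thus $\Psi^-$ is $\bar Q$-integrable and $\bar Q(\Psi)>0$, which contradicts \eqref{eq:mult}.

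So \ref{F:K} provides null sets $N_{e,l,k}$. Let $A_e$ be $I_e\cap\bigcup_kA_{e,k}$ with all of them removed. By splitting atoms, any $Q$ as in the claim is represented, for large $k$, by a $k$-tuple with $R^e(\omega_l)\in A_{e,k}$. This tuple avoids the null sets, so it is not in $B_k$, and $Q(\Psi)\le0$.

\medskip
Let $\Gamma_t$ be the Borel set of initial segments $(S_0,\dots,S_t)$ that satisfy the conditions defining $\Omega_\bmu$ up to time $t$, and have $R^e\in A_e$ whenever $i\le t$. In particular $\Gamma_0=\{S_0\}$.

\emph{Step 2. Let $t<N$ and let $\gamma\in\Gamma_t$ end at $s$. The set $\{s'-s:(\gamma,s')\in\Gamma_{t+1}\}$ is nonempty, and the convex cone it generates is a linear space.}

If the smiles are equivalent to Lebesgue measure, almost every choice of the free coordinates of $s'$ is allowed, and the claim follows.

Let $G$ be a forest. Suppose that $b\in(0,\infty)^n$ agrees with $s$ outside the free coordinates. Suppose also that, for all edges with $i>t$, we have $b^j/b^i\in I_e$, with $b^j/b^i=s^j/s^i$ if the latter is an endpoint. We apply Lemma~\ref{lem:glue} to the forest induced on $\{t+1,\dots,n\}$. For $i>t+1$ take $\rho_e=\delta_{b^j/b^i}$. For $i=t+1$ take $\rho_e$ finitely supported in $A_e$ with mean $b^j/b^i$. This is possible because $A_e$ has convex hull $I_e$, by minimality of $I_e$; at an endpoint, $\rho_e$ is a Dirac mass. The lemma exhibits $b$ as a finite convex combination of points $s''$ with $(\gamma,s'')\in\Gamma_{t+1}$.

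The choice $b=s$ shows that the set is nonempty. If $(\gamma,s')\in\Gamma_{t+1}$, then $b=s-\epsilon(s'-s)$ is also allowed for small $\epsilon>0$. Indeed, interior ratios stay interior, and an endpoint ratio of $s$ is shared by $s'$ and hence by $b$. So $-(s'-s)$ belongs to the cone.

\emph{Step 3. Construction of the hedge.}
Put $V_N=\Psi$ on $\Gamma_N$. For $\gamma\in\Gamma_t$ ending at $s$, let
\[
V_t(\gamma)=\sup\Big\{\sum_lw_lV_{t+1}(\gamma,s_l):\ w_l>0,\ \sum_lw_l=1,\ \sum_lw_ls_l=s,\ (\gamma,s_l)\in\Gamma_{t+1}\Big\},
\]
where the sums are finite. By backward induction, $V_t>-\infty$ (using Step~2) and $\{(\gamma,r):r<V_t(\gamma)\}$ is analytic. Concatenating finitely many one-step laws gives a model as in Step~1. Hence $V_0\le0$.

Start with $H_0=0$, and suppose that $H_t\colon\Gamma_t\to\R$ is Borel with $H_t\ge V_t$. Let $C_\gamma$ consist of all finite sums
\[
\sum_lw_l\big(s_l-s,\ r_l-H_t(\gamma)\big),\qquad w_l\ge0,\quad(\gamma,s_l)\in\Gamma_{t+1},\quad-\infty<r_l<V_{t+1}(\gamma,s_l).
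\]
By Step~2 and $H_t\ge V_t$, Lemma~\ref{lem:HB} applies. It gives a Borel map $\Delta_t$ with
\[
H_{t+1}(\gamma,s'):=H_t(\gamma)+\Delta_t(\gamma)\cdot(s'-s)\ge V_{t+1}(\gamma,s')\qquad\text{on }\Gamma_{t+1}.
\]
We arrive at $H_N\ge\Psi$ on $\Gamma_N$. Finally set $\Delta_t=0$ off $\Gamma_t$ and $f_e=\infty$ off $A_e$. Then $W\ge\Phi$ on $\Gamma_N$, and $W=\infty$ on $\Omega_\bmu\setminus\Gamma_N$.
\end{proof}

\subsection{Duality for stable smiles}

\begin{proposition}\label{prop:suff}
Assume that $G$ is a forest, or that all $\mu_e$ are equivalent to Lebesgue measure. If $\bmu$ is stable, then complete duality holds.
\end{proposition}

\begin{proof}
Let $\Phi\ge0$ be Borel with $P:=\Pv(\Phi)<\infty$. By Lemma~\ref{lem:weak}, it suffices to find a superhedge of cost at most $P$. For $z\in\Hc$ define
\[
q(z)=\inf\{\alpha P-Q(\Phi):\ \alpha\in\R,\ Q\in\M_b,\ L(Q)=\alpha u-z\}.
\]
Choose $r>0$ such that $\K$ contains the closed ball of radius $r$ about $u$ in $\Hc$. Taking $\alpha=\|z\|/r$ gives $q(z)\le P\|z\|/r$. If $(\alpha,Q)$ is admissible for $z$ and $(\alpha',Q')$ for $-z$, then $L(Q+Q')=(\alpha+\alpha')u$, and so $(Q+Q')(\Phi)\le(\alpha+\alpha')P$. Thus $q$ is real-valued and $q(0)=0$. It is sublinear because $\M_b$ is a convex cone.

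Take a linear functional $\ell\le q$ on $\Hc$. It is bounded, and we extend it to a bounded functional on $\A^*$. From $q(u)\le P$ and $q(-L(Q))\le-Q(\Phi)$ we get
\begin{equation}\label{eq:ell}
\ell(u)\le P,\qquad\ell(L(Q))\ge Q(\Phi)\ge0\quad\text{for all }Q\in\M_b.
\end{equation}
By \ref{F:YH} there are $a\in\A$ and increasing Borel sets $A_{e,k}$ with $\mu_e(A_{e,k})\to1$ such that $\ell(c,g)=\langle a,(c,g)\rangle$ whenever, for some $k$, each $g_e$ vanishes off $A_{e,k}$. So \eqref{eq:mult} holds, and Proposition~\ref{prop:path} gives a superhedge of cost $\langle a,u\rangle$.

It remains to show that discarding the singular part of $\ell$ has not raised the cost. Write some $Q\in\Q(\bmu)$ as $\int Q_z\,dz$, by Lemma~\ref{lem:mix}. Let $E_k$ be the set of $z$ for which $Q_z$ is concentrated on $\bigcap_e\{R^e\in A_{e,k}\}$. Since each $Q_z$ has finite support, $E_k$ increases to a set of full measure. Both $Q^k=\int_{E_k}Q_z\,dz$ and $Q-Q^k$ lie in $\M_b$. By \eqref{eq:ell} and dominated convergence,
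\[
P\ge\ell(L(Q))\ge\ell(L(Q^k))=\langle a,L(Q^k)\rangle\longrightarrow\langle a,u\rangle.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Combine \eqref{eq:foreststable} with Proposition~\ref{prop:suff}.
\end{proof}

\subsection{Necessity of stability}

\begin{lemma}\label{lem:closed}
The cone $\K$ is weak$^*$ closed.
\end{lemma}

\begin{proof}
By the Krein--\v Smulian theorem and separability of $\A$, it suffices to consider a sequence $L(Q_k)$ with weak$^*$ limit $(c,g)$. If $c=0$, then $g=0$. Otherwise we normalise so that $c=1$ and $Q_k\in\M$. Then $\mu'_e=g_e\mu_e$ is a family of smiles, and we must show $\Q(\bmu')\ne\emptyset$.

Put $B_t=\sum_jS_t^j/\sum_jS_0^j$. Under $B_NQ_k$, the process $S/B$ is a martingale in a compact simplex. Along a subsequence it converges in law to a bounded martingale $Z$ in $[0,\infty)^n$, with $Z_0=S_0$ and
\[
\E[(Z_i^j-KZ_i^i)^+]=S_0^i\int(y-K)^+\,\mu'_e(dy),\qquad K\ge0,\ e\in G.
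\]
Letting $K\to\infty$ shows that $Z_i^j=0$ a.s.\ on $\{Z_i^i=0\}$. Hence $Z_i^j/Z_i^i$ has law $\mu'_e$ under the probability with density $Z_i^i/S_0^i$. As $\mu'_e$ does not charge $0$, the variables $Z_i^i$ and $Z_i^j$ vanish together. Taking conditional expectations, so do $Z_t^i$ and $Z_t^j$ for $t\le i$. Let $G_t$ be the graph induced by $G$ on $\{t,\dots,n\}$. We have shown that, within each component of $G_t$, the coordinates of $Z_t$ are a.s.\ either all positive or all zero.

We remove the zeros by running each component in its own num\'eraire. Let $\kappa_t$ be the transition kernels of $Z$, and write $z^C=\sum_{j\in C}z^j$. For $t=1,\dots,N$, attach a random path $(z_0,\dots,z_t)$ to each component $C$ of $G_t$ as follows. Take the path attached to the component of $G_{t-1}$ containing $C$, or $z_0=S_0$ if $t=1$. Extend it by a point drawn from
\[
\frac{z^C}{z_{t-1}^C}\,\kappa_t(z_0,\dots,z_{t-1};dz),
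\]
independently for different $C$, given all earlier draws. By induction, the law of this path is absolutely continuous with respect to that of $(Z_0,\dots,Z_t)$, and $z_t^j>0$ for all $j\in C$. So the construction is well defined.

For $t\le j\wedge N$, let $C_r$ be the component of $j$ in $G_r$. Along the path attached to $C_t$, put
\[
\tilde Z_t^j=z_t^j/\Lambda_t^j,\qquad\Lambda_t^j=\prod_{r=1}^t\frac{z_r^{C_r}}{z_{r-1}^{C_r}},
\]
and keep $\tilde Z^j$ constant after time $j$. Each new factor of $\Lambda^j$ cancels the density of the corresponding draw. Hence $\tilde Z$ is a positive martingale in the filtration of all draws. For $e\in G$, the vertices $i$ and $j$ share their path and their $\Lambda$ up to time $i$. The function $\Lambda_i^i$ is the density of the law of that path with respect to the law of $(Z_0,\dots,Z_i)$, and it is a.s.\ positive on $\{Z_i^i>0\}$. Therefore
\[
\E[\tilde Z_i^if(\tilde Z_i^j/\tilde Z_i^i)]=\E[Z_i^if(Z_i^j/Z_i^i);\,Z_i^i>0]=S_0^i\mu'_e(f).
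\]
Lemma~\ref{lem:num} completes the proof.
\end{proof}

\begin{lemma}\label{lem:affine}
Let $f_e$ be real Borel functions. If $\sum_es^if_e(s^j/s^i)$ agrees with an affine function for almost every $s\in(0,\infty)^N\times\{1\}$, then each $f_e$ is a.e.\ equal to an affine function.
\end{lemma}

\begin{proof}
By homogeneity, the sum is a.e.\ linear on $(0,\infty)^n$. Fix $e$ and generic values of the coordinates other than $i,j$. Then $vf_e(w/v)=\alpha(v)+\beta(w)$ for a.e.\ $(v,w)$, with Borel functions $\alpha,\beta$. The left side is homogeneous, so $\alpha(rv)+\beta(rw)=r\alpha(v)+r\beta(w)$ for a.e.\ $(r,v,w)$. Fixing a generic $v$ gives $\beta(rw)=r\beta(w)+\gamma(r)$ for some function $\gamma$. Exchanging $r$ and $w$, we obtain
\[
r\beta(w)+\gamma(r)=w\beta(r)+\gamma(w)\qquad\text{for a.e. }(r,w).
\]
Subtract these identities for two generic values of $r$. This shows that $\beta$ is a.e.\ affine, and hence so is $f_e$.
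\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Stability is sufficient by Proposition~\ref{prop:suff}. Conversely, assume complete duality. Let $\K^+$ and $\K^\perp$ be the sets of $a\in\A$ that are nonnegative on $\K$ and zero on $\K$, respectively. For $a\in\K^+$, Proposition~\ref{prop:path} with $\Phi=0$ gives a strategy with static part $a$ and value $W_a\ge0$ on $\Omega=\Omega_\bmu$.

\emph{Step 1. Elements of $\K^\perp$ vanish on $\Hc$.}
Let $a=(x,f)\in\K^\perp$. For almost every constant path $s$, the nonnegative number $W_a+W_{-a}$ is given by a fixed linear function of $s-S_0$. Since $S_0$ is an interior point of $(0,\infty)^N\times\{1\}$, this function vanishes there. So $W_a=0$ on almost every constant path. By Lemma~\ref{lem:affine} the $f_e$ are affine. Hence $\langle a,(c,g)\rangle=c\langle a,u\rangle=0$ for $(c,g)\in\Hc$.

\emph{Step 2. There is $C>0$ with $\|a\|_{\A/\K^\perp}\le C\langle a,u\rangle$ for all $a\in\K^+$.}
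By scaling, it is enough to show that every sequence $a_k\in\K^+$ with $\langle a_k,u\rangle\le1$ is bounded in $\A/\K^\perp$.

For a nonnegative $\theta\in\ell^1$, let $\Phi=\sum_k\theta_kW_{a_k}$. By Lemma~\ref{lem:weak}, this payoff has the same finite expectation in all calibrated models. Take an optimal superhedge, with static part $a^\theta$ and value $W$. Then $\{W>\Phi\}$ is null in all calibrated models. Thus the payoff $\infty\cdot1_{\{W>\Phi\}}$ has price zero, and by assumption it has a superhedge. By Lemma~\ref{lem:weak}, that superhedge is integrable under every $Q\in\M_b$. So $W=\Phi$ a.e.\ under every $Q\in\M_b$, which gives
\begin{equation}\label{eq:series}
\langle a^\theta,z\rangle=\sum_k\theta_k\langle a_k,z\rangle\qquad\text{for all }z\in\K.
\end{equation}
This identity determines $a^\theta$ modulo $\K^\perp$, and extends $\theta\mapsto a^\theta$ to a linear map $\ell^1\to\A/\K^\perp$. For each $z\in\K$, the series converges for all $\theta\in\ell^1$, so its sum is continuous in $\theta$. As $\K$ separates the points of $\A/\K^\perp$, the map has closed graph and is therefore bounded. Its values at the unit vectors are the $a_k$.

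\emph{Step 3.}
Let $z\in\Hc$ with $\|z\|\le1/C$. By Steps~1 and~2, $\langle a,u+z\rangle\ge0$ for all $a\in\K^+$. Lemma~\ref{lem:closed} and the bipolar theorem give $u+z\in\K$. So $\bmu$ is stable.
\end{proof}

\subsection{Lognormal smiles}

\begin{proof}[Proof of Theorem~\ref{thm:black}]
After a translation, $\sigma_n=0$. Let $\xi$ be standard Gaussian, and put
\[
\hat s^j(z)=S_0^j\exp(\sigma_j\cdot z-|\sigma_j|^2/2),\qquad\sigma_e=\sigma_j-\sigma_i.
\]
Write $\E^i$ for expectation with density $\hat s^i(\xi)/S_0^i$. Under this density $\xi$ is Gaussian with mean $\sigma_i$ and identity covariance. On the constant path $\hat s(\xi)$, the variable $\log R^e$ equals $\sigma_e\cdot\xi$ plus a constant. The law of this path is therefore calibrated to $\bmu=\bmu^\sigma$. We call it the reference model.

\medskip
(a) We may assume $\sigma_j\in\R^N$. Then $\hat s$ is a diffeomorphism onto $(0,\infty)^N\times\{1\}$, and no two of the $\sigma_e$ are parallel. Consider
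\[
T\colon L^\infty(\R^N)\to\R^n\times\prod_eL^\infty(\mu_e),\qquad
Th=\Big(\E[h(\xi)\hat s(\xi)],\ \big(\E^i[h(\xi)\,|\,R^e=\cdot\,]\big)_e\Big).
\]
It is the adjoint of the map $\Sigma(b,f)=b\cdot\hat s+\sum_e\hat s^if_e(\hat s^j/\hat s^i)$ from $\R^n\times\prod_eL^1(\mu_e)$ to the Gaussian $L^1$ space.

We first show that $T$ has closed range. Let $\chi_e(z)=c_e\exp(-\operatorname{dist}(z,\R\sigma_e)^2)$. By independence of orthogonal components, $c_e$ can be chosen so that $\E^i[\chi_e(\xi)|R^e]=1$. Given bounded functions $g_e$, take $h=\sum_e\chi_e\,g_e(\hat s^j/\hat s^i)$. The component of $Th$ belonging to $e'=(i',j')$ is
\[
g_{e'}(y)+\sum_{e\ne e'}\int k_{e'e}(y,y')\,g_e(y')\,dy',
\]
where $k_{e'e}(y,\cdot)$ is the density of the measure $A\mapsto\E^{i'}[\chi_e(\xi)1_A(R^e)\,|\,R^{e'}=y]$. Gaussian integration shows that $k_{e'e}$ is the exponential of a quadratic polynomial in $(\log y,\log y')$. Its integral over $y'$ is continuous in $y$. This integral tends to zero as $|\log y|\to\infty$, because the conditional covariance of $\xi$ is fixed while its conditional mean moves along $\sigma_{e'}$, away from the line $\R\sigma_e$.

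By Scheff\'e's lemma, $y\mapsto k_{e'e}(y,\cdot)$ is continuous into $L^1$, and so its range is relatively compact. The integral operators are thus norm limits of finite rank operators on $L^\infty$. The identity plus a compact operator has range of finite codimension. Hence the range of $T$ has finite codimension, and is therefore closed.

By the closed range theorem, the range of $T$ is the annihilator of $\ker\Sigma$. By Lemma~\ref{lem:affine}, it contains every $(0,g)$ with $\mu_e(g_e)=\mu_e(\id\cdot g_e)=0$ for all $e$. The open mapping theorem gives $h$ with $Th=(0,g)$ and $\|h\|\le C\|g\|$, where $C$ does not depend on $g$. If $\|g\|\le1/C$, then $1+h(\xi)$ is a probability density. Under it, the constant path $\hat s(\xi)$ has mean $S_0$ and smiles $(1+g_e)\mu_e$. This proves stability.

\medskip
(b) The argument adapts the duality gap of \cite[Example~8.1]{BNT17}. Let $v_0,v_1,\dots,v_k,v_0$ be a cycle, $k\ge2$, whose smallest vertex is $\tau=v_0$. Choose distinct reals $\sigma_j$ with $\sigma_{v_0}<\dots<\sigma_{v_k}$. Let $e_*$ be the edge joining $v_1$ and $v_2$, and put
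\[
O=\{F_\tau^{e_*}\ne F_{\tau+1}^{e_*}\}.
\]

For $z\in\R$ and $l=1,\dots,k$, set $t_l=v_{l-1}\wedge v_l\ge\tau$ and
\[
M_t^l=S_t^{v_l}/\hat s^{v_l}(z)-S_t^{v_{l-1}}/\hat s^{v_{l-1}}(z).
\]
In every calibrated model,
\[
\E\Big[\Big(\sum_lM_\tau^l\Big)^+\Big]\le\sum_l\E[(M_\tau^l)^+]\le\sum_l\E[(M_{t_l}^l)^+].
\]
The sum on the left telescopes. The two outer expressions are therefore prices of quoted options, and do not depend on the model. They agree in the reference model, where all $M^l$ are constant from time $1$ and have the sign of $\xi-z$. So equality holds throughout in every calibrated model.

Since $t_2\ge\tau+1$, it follows that $\E|M_\tau^2|=\E|M_{\tau+1}^2|$, and hence $M_\tau^2M_{\tau+1}^2\ge0$ a.s. As $z$ runs through the rationals, $\hat s^{v_2}(z)/\hat s^{v_1}(z)$ runs through a dense subset of $(0,\infty)$. The ratio $S^{v_2}/S^{v_1}$ crosses none of these levels between $\tau$ and $\tau+1$. Thus $\Pv(1_O)=0$.

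Now let $W\ge1_O$, and write $w(s)$ for the value of $W$ on the constant path $s$. Suppose that each $f_e$ is finite and approximately continuous at $s^j/s^i$. This is true for $s=\hat s(z)$ and almost every $z$. For small $h$ supported on the coordinates $\tau+1,\dots,N$, consider the two paths that equal $s$ at times $1,\dots,\tau$ and $s\pm h$ afterwards. Both lie in $O$, unless $h$ belongs to a certain hyperplane.

In the average of $W$ over these two paths, the gains from time $\tau$ onwards cancel. The static terms with $i\le\tau$ do not depend on $h$. For $i>\tau$, the maps $h\mapsto(s\pm h)^j/(s\pm h)^i$ are submersions at $0$, so they pull back sets of density one to sets of density one. Hence the average tends to $w(s)$ along a sequence $h\to0$ that avoids the hyperplane. This gives $w(s)\ge1$. By Lemma~\ref{lem:weak}, the cost equals $\E[w(\hat s(\xi))]\ge1$. The constant $1$ is a superhedge, so $\Dv(1_O)=1$.

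The last assertion follows from (b) and Theorem~\ref{thm:forest}.
\end{proof}

\subsection{Barycentric payoffs}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $I$ be the smallest interval of full $\nu$-measure, and denote the infima \eqref{eq:D1} and \eqref{eq:D2} by $D_1$ and $D_2$. Integrating a hedge against the conditional law of $Y_2$ gives $\hat\Pv\le D_1$.

To see $D_1\le D_2$, take $(\phi,\psi)$ as in \eqref{eq:D2}. On $I$, the function $\psi$ is finite and has an affine minorant. Choose a Borel function $h\ge0$ with arbitrarily small $\nu$-integral that equals $\infty$ off $I$, and tends to $\infty$ as a finite endpoint of $I$ is approached from $\inte I$. Then $(\phi,\psi+h)$ is admissible in \eqref{eq:D1}. Indeed, for $y_1\in\inte I$ take $\Delta=-\psi'_+(y_1)$. For any other $y_1$, the interval $I$ lies on one side of $y_1$, and a sufficiently large $\Delta(x,y_1)$ of the appropriate sign works.

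It remains to prove $D_2\le\hat\Pv$. By Strassen's theorem \cite{St65}, the possible laws of $(X,Y_1)$ form the set $\mathcal C$ of laws with first marginal $\mu$ and second marginal below $\nu$ in convex order. This set is weakly compact and closed under countable mixtures, and its elements are concentrated on $\R_+\times I$.

\emph{Step 1. Payoffs bounded from below.}
Shifting all variables by $1$ puts us in the setting of Section~\ref{ss:disc}. If $\hat\Pv(\hat\Phi)<\infty$, Theorem~\ref{thm:forest} gives a hedge \eqref{eq:dict} of that cost. It is valid for $x$ in a set of full measure, whenever $y_1\in\inte I$ and $y_2\in I$, or $y_1=y_2\in I$. Put $\phi=\infty$ off that set. Replace $\psi$ on $I$ by its largest convex minorant, and by $\infty$ off $I$. Averaging the hedge over finite convex combinations with mean $y_1$ shows that the new pair is admissible in \eqref{eq:D2}. Its cost has not increased.

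\emph{Step 2. Passage to an envelope.}
Let $\hat\Phi$ be arbitrary with $\hat\Pv(\hat\Phi)<\infty$. Then $\hat\Pv(\hat\Phi^+)<\infty$, since otherwise $\hat\Phi^+$ would fail to be integrable under some countable mixture. By Step~1, $\hat\Phi^+(x,y)\le\phi_0(x)+\psi_0(y)$ with $\phi_0,\psi_0$ integrable and $\psi_0$ convex. Step~1 also gives
\[
D_2\le P_\infty:=\lim_{k\to\infty}\hat\Pv(\hat\Phi\vee(-k)).
\]
We may assume $P_\infty>-\infty$, and must show $P_\infty\le\hat\Pv(\hat\Phi)$. For $y\in I$ let
\[
\bar\Phi(x,y)=\inf_{J\ni y}h_J(x),\qquad h_J(x)=\sup_{y'\in J\cap I}\hat\Phi(x,y'),
\]
where $J$ ranges over open intervals with rational endpoints. The countably many functions $h_J$ are universally measurable, hence Borel outside a $\mu$-null set. By Lusin's theorem, they are simultaneously continuous on compact sets $E$ with $\mu(E)$ arbitrarily close to $1$. On $E\times I$, the function $\bar\Phi$ is upper semicontinuous.

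Since $\psi_0$ is upper semicontinuous on $I$, we have $\bar\Phi(x,y)\le\phi_0(x)+\psi_0(y)$. By Jensen's inequality, $\bar\Phi^+$ is then uniformly integrable over $\mathcal C$. Choose $\pi_k\in\mathcal C$ that are $1/k$-optimal for $\hat\Phi\vee(-k)$, with a subsequential limit $\pi\in\mathcal C$. The portmanteau theorem on the sets $E\times I$ and uniform integrability give $P_\infty\le\pi(\bar\Phi\vee(-M))$ for every $M$. Hence $P_\infty\le\pi(\bar\Phi)$, and $\bar\Phi\in L^1(\pi)$.

\emph{Step 3. We show $\pi(\bar\Phi)\le\hat\Pv(\hat\Phi)$.}
This is clear if $I$ is a point. Otherwise the mean $m$ of $\nu$ lies in $\inte I$. Take $(X,Y)\sim\pi$ and $Z\sim\nu$ with $\E[Z|X,Y]=Y$. We use an event of small probability to create room in the convex order, and perturb $Y$ on its complement.

Let $o_K(y)=(y-K)^+$ for $K\ge m$, and $o_K(y)=(K-y)^+$ for $K<m$. Fix $y_-<m<y_+$ in $\inte I$ so close to $m$ that $\rho=\nu$ satisfies
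\begin{equation}\label{eq:room}
y_-<\rho(\id)<y_+,\qquad y_+-y_-<\min\{\rho(o_{y_-}),\rho(o_{y_+})\}.
\end{equation}
For $\delta\in(0,1)$ and $M>0$, take an event $B$ on an enlarged space with
\[
\PP(B\,|\,X,Y,Z)=\delta\min\Big\{1,\frac M{1+|\hat\Phi(X,y_-)|+|\hat\Phi(X,y_+)|}\Big\}.
\]
The law $\rho$ of $Z$ given $B$ is equivalent to $\nu$ and does not depend on $\delta$. By dominated convergence it satisfies \eqref{eq:room} for some large $M$, which we fix. Then
\[
g(K)=\PP(B)\big(\rho(o_K)-\max\{o_K(y_-),o_K(y_+)\}\big)
\]
has a positive lower bound on each compact subset of $\inte I$. Put $c=\PP(B)\min\{\rho(\id)-y_-,\ y_+-\rho(\id)\}>0$.

For each $y\in I$, all $y'\in I$ sufficiently close to $y$ satisfy
\begin{equation}\label{eq:near}
|y'-y|\le c,\qquad o_K(y')\le o_K(y)+g(K)\quad\text{for all rational }K\in\inte I.
\end{equation}
For interior $y$, this holds because $o_K$ is $1$-Lipschitz and $o_K(y')=0$ unless $K$ lies between $m$ and $y'$. For an endpoint $y$, moving towards $m$ increases no $o_K$.

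Let $\epsilon>0$. By measurable selection we can define $Y'\in I$ on $B^c$ so that $(Y,Y')$ satisfies \eqref{eq:near} and $\hat\Phi(X,Y')\ge\bar\Phi(X,Y)-\epsilon$. On $B$, let $Y'$ take the values $y_-$ and $y_+$, with weights chosen so that $\E[Y']=m$. This is possible since $\E[Y;B]=\PP(B)\rho(\id)$ and $|\E[Y'-Y;B^c]|\le c$. For rational $K\in\inte I$, Jensen's inequality on $B^c$ gives
\[
\E[o_K(Y')]\le\E[o_K(Z);B^c]+g(K)+\PP(B)\max\{o_K(y_-),o_K(y_+)\}=\nu(o_K).
\]
For $K\notin\inte I$, the function $o_K$ vanishes on $I$. Together with $\E[Y']=m$, this shows that the law of $(X,Y')$ belongs to $\mathcal C$. Finally,
\[
\E[\hat\Phi(X,Y')]\ge\E[\bar\Phi(X,Y);B^c]-\epsilon-\delta M.
\]
Letting $\delta$ and $\epsilon$ tend to zero completes the proof.
\end{proof}

\end{document}
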